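\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Hc}{\mathcal H_{c_0}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Sharp Li--Yau inequalities for the Helfrich functional and embedded minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:}
We bound the total mean curvature of a closed embedded surface from both sides in terms of its area, volume and Willmore energy. This leads to new Li--Yau inequalities for the Helfrich functional. We use them to find smoothly embedded minimizers of the spherical Canham--Helfrich problem in an explicit range of parameters, without any assumption on the infimum. Every spontaneous curvature lies in this range once the reduced volume is close enough to one. For positive spontaneous curvature and reduced volume at least $1/\sqrt2$, the range reaches the budding line predicted in the physics literature, and our energy threshold is optimal.
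\end{abstract}

\section{Introduction}

In the model of Canham \cite{Can} and Helfrich \cite{Hel}, a lipid vesicle takes the shape of least bending energy that its area and volume allow. The energy of an immersion $f\colon\Sigma\to\R^3$ of a closed oriented surface is
\begin{equation}\label{eq:H}
\Hc(f):=\frac14\int_\Sigma(H-c_0)^2\dd\mu=\W(f)-\frac{c_0}{2}\T(f)+\frac{c_0^2}{4}\A(f).
\end{equation}
Here $c_0\in\R$ is the \emph{spontaneous curvature}, and $H=\kappa_1+\kappa_2$ is the mean curvature with respect to the unit normal $n$. For embeddings, $n$ points inwards. The functionals
\[
\W:=\frac14\int_\Sigma H^2\dd\mu,\quad \T:=\int_\Sigma H\dd\mu,\quad \A:=\mu(\Sigma),\quad \V:=-\frac13\int_\Sigma\langle f,n\rangle\dd\mu
\]
are the Willmore energy, the total mean curvature, the area and the volume.

Since $\Hc(f)=\mathcal H_{c_0/\lambda}(\lambda f)$ for $\lambda>0$, we may fix the area. Given a \emph{reduced volume} $v\in(0,1)$, we call $f$ \emph{normalized} if $\A(f)=4\pi$ and $\V(f)=4\pi v/3$. For general constraints $A_0,V_0$, put $v=6\sqrt\pi\,V_0A_0^{-3/2}$ and replace $c_0$ by $c_0\sqrt{A_0/4\pi}$ in all statements below. The case $v=1$ is trivial.

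\begin{problem}\label{prob}
Decide whether the following infimum is attained:
\[
\eta(c_0,v):=\inf\{\Hc(f)\mid f\colon\Sp\to\R^3\text{ is a normalized smooth embedding}\}.
\]
\end{problem}

Schygulla \cite{Schy} showed that it is attained for $c_0=0$. Mondino and Scharrer \cite{MS} found minimizers among bubble trees, and proved that these are smooth embeddings if $|c_0|$ is below a nonexplicit constant. Rupp and Scharrer \cite[Theorem 1.6]{RS} derived a Li--Yau inequality for $\Hc$ and deduced existence whenever $\eta(c_0,v)$ is below an explicit threshold. The threshold was later raised by Scharrer \cite{Sch}, who also treated higher genus, and by Rupp, Schlierf and Scharrer \cite{RSS}. Some restriction is needed, because for $v=1/\sqrt2$ and $c_0=2\sqrt2$ the infimum is realized only by two touching spheres \cite[Example 1.2]{RS}.

These criteria require an upper bound for $\eta$, and we will see that they cannot be met if $|c_0|$ is large. In \cite{RS} the authors ask for an explicit range of areas and volumes, for each $c_0\in\R$, in which Problem~\ref{prob} is solvable. Our main result, Theorem~\ref{thm:main}, raises the threshold and provides such a range.

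\subsection{Main results}

We compare a surface with one round sphere of radius $a$ together with $w-1$ round spheres of radius $b$, where $w$ need not be an integer. For real $w\ge v^{-2}$, let $a_w\ge b_w>0$ be the unique solution (see Section~\ref{sec:notation}) of
\begin{equation}\label{eq:ab}
a_w^2+(w-1)b_w^2=1,\qquad a_w^3+(w-1)b_w^3=v.
\end{equation}
We also set
\[
R:=v^{1/3},\qquad \rho:=\sqrt{1-R^2},\qquad
\tau(w):=\begin{cases}\sqrt w&\text{if }1\le w\le v^{-2},\\ a_w+(w-1)b_w&\text{if }w\ge v^{-2}.\end{cases}
\]
An \emph{Alexandrov immersion} is the restriction to $\Sigma=\partial M$ of an immersion $F\colon M\to\R^3$ of a compact $3$-manifold, with $n$ the inner normal. We do not require $M$ to be connected. Embeddings are examples.

\begin{thm}\label{thm:T}
Let $f$ be a normalized Alexandrov immersion and let $w:=\W(f)/4\pi$. Then
\begin{equation}\label{eq:upper}
\T(f)\le8\pi\,\tau(w),
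\end{equation}
and the inequality is strict if $\Sigma=\Sp$. If $f$ is an embedding, then also
\begin{equation}\label{eq:lower}
\T(f)\ge8\pi\bigl(R-\rho\sqrt{w-1}\bigr).
\end{equation}
\end{thm}

For $v\ge1/\sqrt2$ and an integer $k\ge2$, define
\[
E_k(c_0,v):=\pi(2-c_0a_k)^2+(k-1)\pi(2-c_0b_k)^2,\qquad \gamma_k(v):=\frac{6a_k}{b_k(3a_k-b_k)}.
\]
Thus $E_k$ is the Helfrich energy of the $k$ spheres in \eqref{eq:ab}.

\begin{thm}\label{thm:LY}
Let $f$ be a normalized immersion with $\W(f)\ge4\pi k$, $k\in\mathbb N$. This holds in particular if $f$ has a point of multiplicity $k$.
\begin{enumerate}
\item[(i)] If $f$ is an Alexandrov immersion, $v\ge1/\sqrt2$, $k\ge2$ and $0\le c_0\le\gamma_k$, then
\[\Hc(f)\ge E_k(c_0,v).\]
Equality holds for $k$ spheres through a common point with radii as in \eqref{eq:ab}.
\item[(ii)] If $f$ is a $C^2$-limit of embeddings and $c_0\le0$, then
\[\Hc(f)\ge\pi(2-c_0R)^2+\pi\bigl(2\sqrt{k-1}+c_0\rho\bigr)_+^2.\]
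\end{enumerate}
\end{thm}

For $k=1$, part (ii) says that balls minimize $\Hc$ among smooth bounded domains of given volume whenever $c_0\le0$. The case $k=2$ gives our threshold
\[
\Theta(c_0,v):=\begin{cases}\pi(2-c_0R)^2+\pi(2+c_0\rho)_+^2&\text{if }c_0\le0,\\ E_2(c_0,v)&\text{if }0\le c_0\le\gamma_2\text{ and }v\ge1/\sqrt2.\end{cases}
\]
To describe the existence range, let $r_v\in(0,1)$ solve $3r_v-r_v^3=2v$, and put
\[
c_+(v):=\frac1{a_2}+\frac1{b_2},\qquad c_-(v):=-\frac{5-r_v^{-2}}{2(r_v+r_v^{-1})-4(R-\rho)}.
\]

\begin{thm}\label{thm:main}
If $\Theta(c_0,v)$ is defined and $\eta(c_0,v)<\Theta(c_0,v)$, then the infimum in Problem~\ref{prob} is attained by a smooth embedding. This hypothesis is satisfied in each of the following cases:
\begin{enumerate}
\item[(i)] $1/\sqrt2\le v<1$ and $0\le c_0<c_+(v)$;
\item[(ii)] $7/5^{3/2}<v<1$ and $c_-(v)<c_0\le0$.
\end{enumerate}
\end{thm}

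Here $7/5^{3/2}\approx0.626$. Some rounded values are
\[
\begin{array}{c|cccc}
v&1/\sqrt2&0.8&0.9&0.99\\\hline
c_-(v)&-0.40&-1.01&-2.26&-10.73\\
c_+(v)&2.83&3.32&4.47&12.89
\end{array}
\]
As $v\to1$, both $b_2$ and $\rho$ are asymptotic to $\sqrt{2(1-v)/3}$, and $c_\pm(v)\sim\pm1/\rho\to\pm\infty$. So for every spontaneous curvature and every area there is an explicit interval of volumes with smooth minimizers.

For $c_0\ge0$ the threshold is optimal, in the following sense.

\begin{thm}\label{thm:sharp}
Let $1/\sqrt2\le v<1$.
\begin{enumerate}
\item[(i)] For every integer $k\ge2$ we have $\eta(\gamma_k,v)=E_k(\gamma_k,v)$, and this infimum is not attained.
\item[(ii)] There is $c_b\in[c_+,\gamma_2]$ such that $\eta<\Theta$ for $0\le c_0<c_b$ and $\eta=\Theta$ for $c_b\le c_0\le\gamma_2$. The infimum is not attained for $c_b<c_0\le\gamma_2$.
\item[(iii)] If $v=1/\sqrt2$, then $c_b=c_+=2\sqrt2$ and $\gamma_2=3\sqrt2$. For $c_0\in[0,3\sqrt2]$, the infimum is attained if and only if $c_0<2\sqrt2$.
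\end{enumerate}
\end{thm}

With $q=b_2/a_2$ we have $\gamma_2/c_+=6/(3+2q-q^2)\in[3/2,2)$. Hence the bound $c_+$ in Theorem~\ref{thm:main}(i) is exact at $v=1/\sqrt2$, and for no $v$ can it be doubled.

\subsection{Relation to earlier work}

\paragraph{Earlier thresholds}
For $c_0>0$ and $v\ge1/\sqrt2$, the largest threshold in \cite{RS,Sch,RSS} is $\pi(2\sqrt2-c_0)_+^2$. It vanishes for $c_0\ge2\sqrt2$. Since $\Theta=8\pi-4\pi c_0(a_2+b_2)+\pi c_0^2$, our threshold is strictly larger as soon as $v>1/\sqrt2$.

For $c_0<0$, the thresholds in these papers are at most $8\pi+\frac\pi3|c_0|v$. (Those of \cite{Sch,RSS} involve the constant $C$ in $\operatorname{diam}\le C\int|H-c_0|\dd\mu$, and long capped cylinders show that $C\ge1/2\pi$.) By Theorem~\ref{thm:LY}(ii) with $k=1$, the infimum exceeds this value whenever $|c_0|R\ge1$. In contrast, $\Theta\ge8\pi+4\pi|c_0|(R-\rho)$, which is strictly larger for all $v\ge2/5$. We claim no improvement for $c_0<0$ and $v<2/5$, nor for $c_0>0$ and $v<1/\sqrt2$.

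\paragraph{Budding}
The curve $c_0=c_+(v)$ is the line of budded limit shapes in the phase diagram of Seifert, Berndl and Lipowsky \cite{SBL}. Fourcade, Miao, Rao, Wortis and Zia \cite{FMRWZ} obtained the energy of a narrow neck by asymptotic analysis, and Lemma~\ref{lem:neck} is a rigorous construction realizing its leading term. The neck calculation compares two touching spheres with nearby shapes only. The global comparison comes from Theorem~\ref{thm:LY}. We do not prove that $c_b=c_+$ for $v>1/\sqrt2$. For $c_0<0$, the limit line of \cite{SBL} is $c_0=-2r_v/(1-r_v^2)$, and our bound $c_-$ matches it only to leading order as $v\to1$.

\paragraph{Total mean curvature}
For $w\le v^{-2}$, the bound \eqref{eq:upper} is the Cauchy--Schwarz inequality, which is used for instance in \cite{RSS,SW}. Minkowski's inequality $\T\ge8\pi$ has recently been extended to mean convex surfaces \cite{LL,TMC}, but it is false for general embeddings \cite{DHMT}. The bound \eqref{eq:lower} needs no sign condition on $H$.

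Our proof uses the volume estimate for parallel sets of Heintze and Karcher \cite{HK} and Montiel and Ros \cite{MR}. Julin and Niinikoski \cite{JN} applied this estimate to surfaces whose mean curvature is close to a constant in $L^2$. We combine it with the isoperimetric inequality for one suitably chosen parallel set, and need no smallness assumption.

\subsection{Structure of this article}
Section~\ref{sec:pre} collects the known results that we use. Theorems~\ref{thm:T} and~\ref{thm:LY} are proved in Sections~\ref{sec:T} and~\ref{sec:LY}. In Section~\ref{sec:app} we construct competitors and prove Theorems~\ref{thm:main} and~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and classical facts}\label{sec:notation}
An immersion of a closed surface has $\W\ge4\pi$, with equality only for a round sphere. If it has a point of multiplicity $k$, then $\W\ge4\pi k$ by Li and Yau \cite{LY}. An immersion of $\Sp$ with constant mean curvature is a round sphere by Hopf \cite{Hopf}. In particular, normalized immersions have $\W>4\pi$.

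Fix $w>1$ and write $N:=w-1$. Along the arc
\begin{equation}\label{eq:arc}
a=\sqrt{1-Nb^2},\qquad 0<b\le w^{-1/2},
\end{equation}
we have $a\ge b$ and
\[
\frac{\mathrm d}{\mathrm db}(a+Nb)=N\Bigl(1-\frac ba\Bigr),\qquad \frac{\mathrm d}{\mathrm db}(a^3+Nb^3)=-3Nb(a-b).
\]
So $a+Nb$ increases strictly from $1$ to $\sqrt w$, while $a^3+Nb^3$ decreases strictly from $1$ to $w^{-1/2}$. This shows that \eqref{eq:ab} is uniquely solvable for $w\ge v^{-2}$. It also shows that
\begin{equation}\label{eq:max}
1<\tau(w)=\max\{a+Nb\mid (a,b)\text{ lies on the arc \eqref{eq:arc} and }a^3+Nb^3\ge v\}.
\end{equation}
At the maximum point, $a=b$ or $a^3+Nb^3=v$.

\subsection{Lipschitz immersions}
Let $\E$ be the set of all $f\in W^{1,\infty}\cap W^{2,2}(\Sp;\R^3)$ with $\operatorname{ess\,inf}|\mathrm df\wedge\mathrm df|>0$. It is open in this Banach space, and $\A,\V,\T,\W$ are of class $C^1$ on it. We need two results of Mondino and Scharrer.

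\begin{thm}[{\cite[Theorem 3.3]{MS}}]\label{thm:cpt}
Let $c_0\in\R$ and let $f_j$ be normalized smooth immersions of $\Sp$ with $\sup_j\W(f_j)<8\pi$. Then there is a normalized conformal $f\in\E$ with $\W(f)<8\pi$ and $\Hc(f)\le\liminf_j\Hc(f_j)$.
\end{thm}

This is the case of a single bubble in the cited theorem. Indeed, the diameters are bounded below \cite[Lemma 1.1]{Sim}, and the second fundamental forms are bounded in $L^2$ by Gauss--Bonnet. Along a subsequence, the cited theorem then yields finitely many weak branched conformal immersions of $\Sp$. Their areas and volumes add up to those of the $f_j$, and the sums of their Willmore and Helfrich energies are at most the respective lower limits. Each has $\W\ge4\pi$, and $\W\ge8\pi$ if it is branched (see \cite[Theorem 3.1]{KL}). So there is only one, and it belongs to $\E$.

\begin{thm}[{\cite[Lemma 4.1 and Theorem 4.3]{MS}}]\label{thm:reg}
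Let $f\in\E$ be conformal and let $c_0,\lambda_1,\lambda_2\in\R$. If the derivative of $\Hc+\lambda_1\A+\lambda_2\V$ at $f$ vanishes on $C^\infty(\Sp;\R^3)$, then $f$ is smooth.
\end{thm}

\section{On the total mean curvature}\label{sec:T}

Let $f=F|_{\partial M}$ be an Alexandrov immersion. Equip $M$ with the flat metric induced by $F$, let $d$ be the distance to $\partial M$, and let $I:=[0,\infty)$. If $f$ is an embedding bounding the open set $U$, we may instead take $I:=\R$ and let $d$ be the signed distance on $\R^3$, positive in $U$. For $t\in I$ put
\[
m(t):=\operatorname{vol}\{d>t\},\qquad p(t):=\int_\Sigma\Bigl(1-\frac{tH}2\Bigr)^2\dd\mu=\A(f)-t\,\T(f)+t^2\W(f).
\]
By the divergence theorem, $m(0)=\V(f)$. Note that $p(t)=t^2\mathcal H_{2/t}(f)$ for $t\ne0$. The next lemma thus relates the Helfrich energy to the parallel set at distance $2/c_0$.

\begin{lem}\label{lem:parallel}
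For $s<t$ in $I$ we have
\begin{equation}\label{eq:HK}
m(s)-m(t)\le\int_s^tp(u)\dd u.
\end{equation}
If equality holds with $s=0$, then $f$ is totally umbilic. Moreover, for $t\in I\setminus\{0\}$,
\begin{equation}\label{eq:iso}
m(t)\le\frac{4\pi}3\Bigl(\frac{p(t)}{4\pi}\Bigr)^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $u\mapsto\Phi(x,u)$ be the geodesic leaving $x\in\Sigma$ with velocity $n(x)$. Let $Z$ be the set of all $(x,u)\in\Sigma\times I$ for which $\Phi(x,u)$ is defined and $d(\Phi(x,u))=u$. Choosing nearest boundary points, we see that every point with $d=u$ equals $\Phi(x,u)$ for some $(x,u)\in Z$. On $Z$ both numbers $1-u\kappa_i(x)$ are nonnegative, since a normal geodesic does not minimize beyond a focal point. Hence the Jacobian of $\Phi$ on $Z$ is
\[
(1-u\kappa_1)(1-u\kappa_2)=\Bigl(1-\frac{uH}2\Bigr)^2-\frac{u^2}4(\kappa_1-\kappa_2)^2.
\]
The area formula gives
\[
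m(s)-m(t)\le\int_s^tp(u)\dd u-\frac14\int_{Z\cap(\Sigma\times(s,t])}u^2(\kappa_1-\kappa_2)^2\dd\mu\dd u.
\]
This proves \eqref{eq:HK}. The equality statement follows because $Z$ contains $\Sigma\times[0,u_0]$ for some $u_0>0$.

For $h>0$ let $\varphi:=\min\{1,(d-t)_+/h\}$. We claim that
\begin{equation}\label{eq:sob}
(36\pi)^{1/3}\|\varphi\|_{L^{3/2}}\le\|\nabla\varphi\|_{L^1}.
\end{equation}
In the embedded case this is the sharp Sobolev inequality in $\R^3$. In the other case $t>0$, so $\varphi$ has compact support in the interior of $M$. The function $\psi(y):=\sum_{z\in F^{-1}\{y\}}\varphi(z)$ is then Lipschitz with compact support in $\R^3$. It satisfies $\|\nabla\psi\|_{L^1}\le\|\nabla\varphi\|_{L^1}$ and $\|\psi\|_{L^{3/2}}\ge\|\varphi\|_{L^{3/2}}$, so \eqref{eq:sob} follows from the Sobolev inequality for $\psi$.

By \eqref{eq:HK}, the right hand side of \eqref{eq:sob} is at most $h^{-1}\int_t^{t+h}p$. Letting $h\to0$ gives $(36\pi)^{1/3}m(t)^{2/3}\le p(t)$, which is \eqref{eq:iso}.
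\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Let $N:=w-1>0$ and define
\[
\bar r:=\frac{\T}{2\W},\qquad \sigma:=\Bigl(\frac{\A}{\W}-\bar r^2\Bigr)^{1/2},\qquad a:=\bar r+\sigma\sqrt N,\qquad b:=\bar r-\frac{\sigma}{\sqrt N}.
\]
By Cauchy--Schwarz, $\sigma$ is real, and it vanishes only if $H$ is constant. We have $a\ge b$, and substitution gives
\[
a+Nb=\frac{\T}{8\pi},\qquad a^2+Nb^2=1,\qquad p(t)=4\pi\bigl((a-t)^2+N(b-t)^2\bigr).
\]
If $b\le0$, then $\T/8\pi\le a\le1<\tau(w)$. If $b>0$, then $(a,b)$ lies on the arc \eqref{eq:arc}, and we apply Lemma~\ref{lem:parallel} with $s=0$ and $t=b$. Since $p(b)=4\pi(a-b)^2$, we obtain
\[
\frac{4\pi}3v=m(0)\le\int_0^bp(u)\dd u+m(b)\le\frac{4\pi}3\bigl(a^3-(a-b)^3+Nb^3\bigr)+\frac{4\pi}3(a-b)^3.
\]
That is, $a^3+Nb^3\ge v$, and \eqref{eq:upper} follows from \eqref{eq:max}.

Suppose that equality holds in \eqref{eq:upper}. Then $b>0$, and $a=b$ or $a^3+Nb^3=v$. In the first case $H$ is constant. In the second, equality holds in \eqref{eq:HK}, so $f$ is totally umbilic. If $\Sigma=\Sp$, either alternative makes $f$ a round sphere, contradicting $v<1$.

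Now let $f$ be an embedding and $t>0$. The set $\{d>-t\}$ contains $U+B_t(0)$, so $m(-t)\ge\frac{4\pi}3(R+t)^3$ by the Brunn--Minkowski inequality. By \eqref{eq:iso} it follows that $p(-t)\ge4\pi(R+t)^2$. Expanding both sides gives
\[
\frac{\T}{8\pi}\ge R-\frac12\Bigl(\frac{\rho^2}t+Nt\Bigr).
\]
The choice $t=\rho/\sqrt N$ yields \eqref{eq:lower}.
\end{proof}

\section{The Li--Yau inequalities}\label{sec:LY}

\begin{lem}\label{lem:concave}
Let $1/\sqrt2\le v<1$. Then $\tau$ is concave on $[1,\infty)$. Its right derivative at an integer $k\ge2$ is $1/\gamma_k$, and its left derivative at $v^{-2}$ is $v/2$.
\end{lem}

\begin{proof}
The solutions of \eqref{eq:ab} with $a\ge b>0$ and $N=w-1>0$ are parametrized by $a\in[v,R)$, through
\[
S:=1-a^2,\qquad b=\frac{v-a^3}{S},\qquad N=\frac S{b^2}.
\]
At $a=v$ we have $b=v$ and $w=v^{-2}$, and $w\to\infty$ as $a\to R$. Differentiating with respect to $a$, we find
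\[
b'=-\frac{a(3a-2b)}S,\qquad w'=\frac{6a(a-b)}{b^3},\qquad (a+Nb)'=\frac{(a-b)(3a-b)}{b^2}.
\]
Thus $w$ increases strictly with $a$, and for $w>v^{-2}$,
\[
\frac{\mathrm d\tau}{\mathrm dw}=\frac{b(3a-b)}{6a},\qquad \Bigl(\frac{b(3a-b)}{6a}\Bigr)'=\frac16\Bigl(\frac{b^2}{a^2}-\frac{(3a-2b)^2}S\Bigr).
\]
The last expression is nonpositive, because $b\le a$ and $(3a-2b)^2\ge a^2\ge1/2\ge S$. So $\tau$ is concave on $[v^{-2},\infty)$, with right derivative $v/3$ at $v^{-2}$. On $[1,v^{-2}]$ the function $\tau(w)=\sqrt w$ is concave, with left derivative $v/2>v/3$ at $v^{-2}$. As $\tau$ is continuous and $k\ge2\ge v^{-2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
Let $w:=\W(f)/4\pi$. By \eqref{eq:H} and \eqref{eq:ab},
\[
\Hc(f)=4\pi w-\frac{c_0}2\T(f)+\pi c_0^2,\qquad E_k=4\pi\bigl(k-c_0\tau(k)\bigr)+\pi c_0^2.
\]
For $c_0\ge0$, inequality \eqref{eq:upper} and Lemma~\ref{lem:concave} give
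\begin{equation}\label{eq:pos}
\Hc(f)\ge E_k+4\pi\bigl(w-k-c_0(\tau(w)-\tau(k))\bigr)\ge E_k+4\pi\Bigl(1-\frac{c_0}{\gamma_k}\Bigr)(w-k).
\end{equation}
For $c_0\le0$ we use \eqref{eq:lower}, which passes to $C^2$-limits after rescaling the approximating embeddings to area $4\pi$. Since $R^2+\rho^2=1$, it gives
\begin{equation}\label{eq:neg}
\Hc(f)\ge\pi(2-c_0R)^2+\pi\bigl(2\sqrt{w-1}+c_0\rho\bigr)^2.
\end{equation}
Both estimates hold for every value of $w$, and for $w\ge k$ they imply the asserted inequalities. Finally, $k$ spheres through a point form an Alexandrov immersion, with $M$ a disjoint union of balls. With the radii in \eqref{eq:ab}, its energy is $E_k$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Chains of spheres}

\begin{lem}\label{lem:neck}
Let $1/\sqrt2\le v<1$, $k\ge2$ and $c_0\in\R$. For small $\eps>0$ there is a normalized smooth embedding $f_\eps$ of $\Sp$ with
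\[
\Hc(f_\eps)=E_k(c_0,v)-2\pi\eps\Bigl(\frac1{a_k}+\frac{2k-3}{b_k}-(k-1)c_0\Bigr)+O(\eps^{4/3}).
\]
\end{lem}

\begin{proof}
\emph{Step 1: opening a sphere at a pole.} Let $x$ be the distance to the $z$-axis. A graph $z=z(x)$ with slope $\tan\theta$ has area element $2\pi x\sec\theta\dd x$. Its mean curvature with respect to the upward normal is $H=(x\sin\theta)'/x$. The lower hemisphere of a sphere of radius $r$ is such a graph, with angle $\theta_0$ given by $\sin\theta_0=x/r$. All estimates below are locally uniform in $r>0$.

Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let $\delta:=\eps^{1/3}$ and define $\theta\in(0,\pi/2]$ on $[\eps,2\delta]$ by
\[
x\sin\theta=Q(x):=\frac{x^2}r\Bigl(1-\chi\Bigl(\frac x{2\eps}\Bigr)\Bigr)+\eps\,\chi\Bigl(\frac x\delta\Bigr).
\]
On $[\eps,2\eps]$ we have $Q=\eps$, so the graph is a piece of the catenoid with waist radius $\eps$. On $[2\eps,2\delta]$ we have $0<\sin\theta\le x/r+\eps/x\le3/4$. At $x=2\delta$ the angles $\theta$ and $\theta_0$ agree to infinite order. We replace the polar cap $\{x\le2\delta\}$ of the sphere by this annular graph.

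The mean curvature $H=Q'/x$ is uniformly bounded. It equals $2/r$ on $[4\eps,\delta]$ and $2/r+O(\eps/\delta^2)$ on $[\delta,2\delta]$. Furthermore,
\[
\int_\eps^{2\delta}x(\sec\theta-1)\dd x\le C\eps^2+C\int_{2\eps}^{2\delta}\Bigl(x^3+\frac{\eps^2}x\Bigr)\dd x=O(\eps^{4/3}).
\]
Hence the annulus has area $4\pi\delta^2+O(\eps^{4/3})$, and on it
\begin{align*}
\int H\dd\mu&=2\pi\bigl(Q(2\delta)-Q(\eps)\bigr)+O(\eps^{4/3})=\frac{8\pi\delta^2}r-2\pi\eps+O(\eps^{4/3}),\\
\int\Bigl(H-\frac2r\Bigr)^2\dd\mu&=O(\eps^2+\eps^2/\delta^2)=O(\eps^{4/3}).
\end{align*}
Its contribution to the volume $\pi\int x^2\dd z$ is $\pi\int x^2\tan\theta\dd x=O(\eps^{4/3})$. The removed cap satisfies the same four estimates, without the term $-2\pi\eps$. So the replacement changes $\A$ and $\V$ by $O(\eps^{4/3})$. In view of
\[
(H-c_0)^2=\Bigl(H-\frac2r\Bigr)^2+2\Bigl(\frac2r-c_0\Bigr)H+c_0^2-\frac4{r^2},
\]
it changes $\Hc$ by
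\begin{equation}\label{eq:gain}
-\pi\eps\Bigl(\frac2r-c_0\Bigr)+O(\eps^{4/3}).
\end{equation}

\emph{Step 2: the chain.} Stack one sphere of radius $a$ and $k-1$ spheres of radius $b$ along the axis, with the sphere of radius $a$ at one end. Open the $2(k-1)$ poles that face a neighbour, and translate the pieces so that the waist circles match. Near each waist the result is a catenoid, and $z$ increases strictly along the profile curve. We thus obtain a smoothly embedded sphere that depends continuously on $(a,b)$. For $(a,b)=(a_k,b_k)$, summing \eqref{eq:gain} gives the asserted expansion, and the constraints hold up to $O(\eps^{4/3})$.

It remains to adjust the radii so that the reduced volume is exactly $v$. A dilation by $1+O(\eps^{4/3})$ will then normalize the surface without affecting the expansion. With $q=b/a$, the reduced volume of the $k$ round spheres is
\[
\frac{1+(k-1)q^3}{(1+(k-1)q^2)^{3/2}},
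\]
whose derivative is negative for $0<q<1$. If $b_k<a_k$, the intermediate value theorem therefore provides a suitable $b=b_k+O(\eps^{4/3})$, and we are done.

\emph{Step 3: equal radii.} If $a_k=b_k=:r$, then $v=k^{-1/2}$, so $k=2$ and $v=1/\sqrt2$. We first show that the chain with $a=b=r$ has reduced volume less than $1/\sqrt2$. The contribution of a graph to $\A-\frac2r\V$ is
\[
2\pi\int x\,\frac{1-\sin\theta_0\sin\theta}{\cos\theta}\dd x=2\pi\int x\Bigl(\cos\theta_0+\frac{1-\cos(\theta-\theta_0)}{\cos\theta}\Bigr)\dd x.
\]
We have $1-\cos(\theta-\theta_0)\ge\frac12(\sin\theta-\sin\theta_0)^2$, and $\sin\theta-\sin\theta_0=\eps/x$ on $[4\eps,\delta]$. So each replacement increases $\A-\frac2r\V$ by at least $\pi\eps^2(\log\frac\delta{4\eps}-1)>0$. The chain therefore has $\A-\frac2r\V>\frac{8\pi}3r^2$. On the other hand, a surface with area $8\pi s^2$ and reduced volume at least $1/\sqrt2$ has $\V\ge\frac{8\pi}3s^3$, and hence
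\[
\A-\frac2r\V\le8\pi\Bigl(s^2-\frac{2s^3}{3r}\Bigr)\le\frac{8\pi}3r^2.
\]
This proves the claim.

Now take the radii $r(1\pm t)$. The reduced volume of the chain is
\[
\tfrac1{\sqrt2}\bigl(1+\tfrac32t^2\bigr)+O(t^4+\eps^{4/3}).
\]
By the claim and the intermediate value theorem, it equals $1/\sqrt2$ for some $t=O(\eps^{2/3})$. The area and energy of the two round spheres are even in $t$, as is the sum of their inverse radii. These quantities thus change by $O(t^2)=O(\eps^{4/3})$, and the expansion persists.
\end{proof}

\subsection{Existence of embedded minimizers}

The infimum $\eta$ is taken over smooth embeddings, so we first show that it also bounds the energy of suitable weak competitors.

\begin{lem}\label{lem:approx}
Let $g\in\E$ be normalized with $\W(g)<8\pi$, and suppose that its mean curvature is not constant. Then $D\A(g)$ and $D\V(g)$ are linearly independent on $C^\infty(\Sp;\R^3)$, and $\eta(c_0,v)\le\Hc(g)$.
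\end{lem}

\begin{proof}
Independence follows from
\[
D\A(g)\omega=-\int H\langle n,\omega\rangle\dd\mu,\qquad D\V(g)\omega=-\int\langle n,\omega\rangle\dd\mu.
\]
We can therefore choose smooth $\omega_1,\omega_2$ such that $\Psi(t):=(\A,\V)(g+t_1\omega_1+t_2\omega_2)$ has invertible derivative at $t=0$.

Let $g_j$ be obtained by mollifying $g$ at scale $1/j$ in charts and patching with a partition of unity. Then $g_j\to g$ in $W^{2,2}$, and $\mathrm dg_j$ is uniformly bounded. We argue as in \cite{SU}. By Poincar\'e's inequality in two dimensions, the mean of $|\mathrm dg-\mathrm dg_j(x)|^2$ over the disc of radius $1/j$ about $x$ tends to zero uniformly in $x$. Hence $|\mathrm dg_j\wedge\mathrm dg_j|$ is uniformly bounded below for large $j$.

By dominated convergence, the maps $\Psi_j$ defined with $g_j$ in place of $g$ converge to $\Psi$ in $C^1$ near $0$. The inverse function theorem yields $t^j\to0$ with $\Psi_j(t^j)=\Psi(0)$. The smooth immersions $\tilde g_j:=g_j+t_1^j\omega_1+t_2^j\omega_2$ are thus normalized. They converge to $g$ in $W^{2,2}$ with bounded and uniformly nondegenerate differentials, so $\W(\tilde g_j)\to\W(g)$ and $\Hc(\tilde g_j)\to\Hc(g)$. For large $j$ they are embeddings by the Li--Yau inequality, and their normal is the inner one because $\V>0$.
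\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\eta<\Theta$. Choose $\eps>0$ and a minimizing sequence $f_j$ with $\Hc(f_j)\le\Theta-\eps$, and let $w_j:=\W(f_j)/4\pi$. If $c_0\ge0$, then \eqref{eq:pos} with $k=2$ gives $w_j\le2-\eps/4\pi$. If $c_0<0$, then \eqref{eq:neg} gives
\[
\bigl(2\sqrt{w_j-1}+c_0\rho\bigr)^2\le(2+c_0\rho)_+^2-\eps/\pi.
\]
In both cases $\sup_j\W(f_j)<8\pi$. By Theorem~\ref{thm:cpt}, there is a normalized conformal $f\in\E$ with $\W(f)<8\pi$ and $\Hc(f)\le\eta$.

The mean curvature of $f$ is not constant. Otherwise the equation $\Delta f=H\,\partial_1f\times\partial_2f$ in conformal charts would make $f$ smooth, and Hopf's theorem would contradict $0<v<1$. Nonconstancy is equivalent to $\T^2<4\W\A$, which is an open condition in $\E$. So Lemma~\ref{lem:approx} applies to every normalized $g\in\E$ near $f$, and gives
\[
\Hc(g)\ge\eta\ge\Hc(f).
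\]
Thus $f$ is a constrained local minimizer in $\E$, and the constraints are nondegenerate at $f$. By the Lagrange multiplier rule and Theorem~\ref{thm:reg}, $f$ is smooth. Since $\W(f)<8\pi$, it is an embedding, and it attains the infimum.

It remains to verify $\eta<\Theta$ in the two cases. In case (i) we have $c_0<c_+<\gamma_2$, and Lemma~\ref{lem:neck} with $k=2$ gives, for small $\eps$,
\[
\eta\le\Theta-2\pi\eps(c_+-c_0)+O(\eps^{4/3})<\Theta.
\]
In case (ii), write $r=r_v$. The assumption on $v$ means that $r^2>1/5$. Consider the cylinder of radius $r$ and length $2(1-r^2)/r$, closed by two hemispheres. As a radial graph it has a $C^{1,1}$-parametrization $g\in\E$, with
\[
\A(g)=4\pi,\quad \V(g)=\frac{2\pi}3(3r-r^3)=\frac{4\pi}3v,\quad \W(g)=3\pi+\frac\pi{r^2}<8\pi,\quad \T(g)=4\pi\Bigl(r+\frac1r\Bigr).
\]
In the definition of $c_-$, the numerator is less than $4$ and the denominator exceeds $4\rho$. Hence $|c_0|\rho<1$, so that $\Theta=8\pi+4\pi|c_0|(R-\rho)+\pi c_0^2$. Lemma~\ref{lem:approx} now yields
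\[
\frac{\Theta-\eta}\pi\ge\frac{\Theta-\Hc(g)}\pi=5-\frac1{r^2}-|c_0|\Bigl(2\Bigl(r+\frac1r\Bigr)-4(R-\rho)\Bigr)>0.\qedhere
\]
\end{proof}

\subsection{Nonexistence of minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:neck} shows that $\eta\le E_k$ for all $c_0$ and all $k\ge2$. For $c_0>0$ and embedded spheres, the first inequality in \eqref{eq:pos} is strict by Theorem~\ref{thm:T}. Consequently,
\begin{equation}\label{eq:non}
\tau(w)\le\tau(k)+\frac{w-k}{c_0}\ \text{ for all }w\ge1
\quad\Longrightarrow\quad \eta=E_k\text{ is not attained}.
\end{equation}
By Lemma~\ref{lem:concave}, the hypothesis of \eqref{eq:non} holds for $c_0=\gamma_k$. This proves (i).

If $v=1/\sqrt2$, then $v^{-2}=2$, and the one-sided derivatives of $\tau$ at $2$ are $1/(2\sqrt2)$ and $1/(3\sqrt2)$. So \eqref{eq:non} applies with $k=2$ to every $c_0\in[2\sqrt2,3\sqrt2]$. Together with Theorem~\ref{thm:main}(i), this proves (iii).

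For (ii), note that for each competitor $f$ the function $\ell_f(c_0):=\Hc(f)-E_2(c_0,v)$ is affine in $c_0$. Hence $G:=\eta-E_2=\inf_f\ell_f$ is finite and concave on $\R$. It is nonpositive, it vanishes at $\gamma_2$ by (i), and it is negative on $[0,c_+)$ by Theorem~\ref{thm:main}. Its zero set in $[0,\gamma_2]$ is therefore an interval $[c_b,\gamma_2]$ with $c_b\ge c_+$.

Suppose that $f$ attains the infimum for some $c_0\in(c_b,\gamma_2)$. Then $\ell_f$ is nonnegative on $[c_b,\gamma_2]$ and vanishes at an interior point, so it vanishes identically. But then $f$ also attains the infimum at $\gamma_2$, which contradicts (i).
\end{proof}

\end{document}
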